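\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The largest two-distance set in dimension 23]
{Uniqueness of the largest two-distance set in dimension 23}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimension $23$ is exceptional for Euclidean sets with two distances. The largest such sets have $277$ points, one more than the number of edges of a simplex. Lee and Yu, who proved this bound, asked whether the example of Ge, Koolen and Munemasa is the only one attaining it. We prove that it is, by studying Coxeter--Dynkin diagrams in a Lorentzian lattice attached to the set.
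\end{abstract}

\maketitle

\section{Introduction}

The ternary Golay code and the $276$ equiangular lines of the Leech lattice give dimension $23$ an unusual place in the geometry of two-distance sets. A finite subset of $\R^d$ is a \emph{two-distance set} if at most two distances occur between its distinct points. Let $g(d)$ be the largest size of such a set. The midpoints of the edges of a regular simplex and a theorem of Blokhuis [Bl] give
$$\binom{d+1}{2}\le g(d)\le\binom{d+2}{2}.$$
Lison\v{e}k [Li] completed the determination of $g(d)$ for $d\le 8$ and of the extremal sets for $d\le7$. Bu, Lee, Sheng, Tsai, Yi and Yu [B+] showed that the lower bound is exact for $9\le d\le21$ and that $g(22)=275$.

On a sphere in $\R^{23}$ the maximum is $276$ [BY]. It is attained in a great many ways, since one may choose either unit vector on each of the $276$ lines. Ge, Koolen and Munemasa [GKM] discovered that one special choice, described by the ternary Golay code, admits a further point off the sphere. Very recently Lee and Yu [LY] proved that $g(23)=277$. (A draft by Russell with the same statement is cited in [Yi]; we have not seen it.) Their proof is a rank computation modulo $2$. It gives necessary conditions for equality, and in [LY, Sections 1 and 6] they raise the question whether every set of $277$ points is similar to that of [GKM].

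The purpose of this paper is to answer this question. \emph{Up to similarity there is exactly one two-distance set of $277$ points in $\R^{23}$.} Its symmetry group is $3^5:(2\times M_{11})$ (Theorem 5.1 and Proposition 2.3).

We first lift an arbitrary extremal set $X$ to a Lorentzian space of signature $(24,1)$. Suitable triples of points then determine configurations of roots. Starting from the results of Lee and Yu, we compute the moments of $X$ modulo $2$ up to degree four (Proposition 3.2). It follows that the Coxeter--Dynkin diagram of such a configuration is either of type $\tilde A_2^{\oplus10}$ or has at least eight more edges than vertices (Theorem 3.4).

We then show, by averaging over the triples through a well chosen pair of points, that the type $\tilde A_2^{\oplus10}$ does occur (Theorem 4.1). Such a diagram supplies eleven coordinates with values in $\F_4$. Fourier analysis in these coordinates recovers the Golay code and puts $276$ points of $X$ on a sphere, after which the set is easily identified (Proposition 2.4).

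Several ingredients are classical. The Lorentzian model is that of Neumaier and Seidel [NS]; compare Conway's Leech roots [CS, Chapter 27]. Our diagrams are indefinite analogues of the pillars of Lemmens and Seidel [LS]. The passage from eleven triangles to the Golay code goes back to the uniqueness proof of Goethals and Seidel [GS] for the $276$ lines. In those two papers the form is positive definite. Here it is not, and most of our work is needed to deal with hyperbolic diagrams. The proof uses no computer calculation. It does not determine $g(24)$.

\section{The set of 277 points and the ternary Golay code}

We begin with the facts about ternary codes that we need. A linear ternary $[11,6,5]$ code is perfect and is unique up to monomial equivalence [Pl]. Its dual is self-orthogonal, with $132$ words of weight $6$ and $110$ of weight $9$, and has automorphism group $2\times M_{11}$. Every self-orthogonal $[11,5,6]$ code is equivalent to this dual [MPS]. We call such a code a \emph{dual Golay code}.

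\begin{lemma}\label{code}
Let $Y\subset\F_3^{11}$ be a set of words with mutual Hamming distances $6$ or $9$. Then $|Y|\le243$. If $|Y|>81$, then $Y$ lies in a coset of a dual Golay code. In particular, a set of words of length at most $10$ with these distances has at most $81$ elements.
\end{lemma}

\begin{proof}
The weight of $w$ is congruent to $\sum w_j^2$ modulo $3$. So the differences of words of $Y$ span a self-orthogonal code $C$, and $\dim C\le5$. If $C$ has a word of weight $3$, then $Y$ occupies at most one third of a coset of $C$. For the last assertion, pad the words with zeros, and note that no coordinate vanishes on a dual Golay code.
\end{proof}

\begin{definition}\label{def}
Let $x_*\in\R^{23}$ with $|x_*|^2=9/2$. In $x_*^\perp$ take vectors $r_{j,i}$ ($0\le j\le10$, $i\in\F_3$) with $|r_{j,i}|^2=2$ and $\sum_ir_{j,i}=0$, orthogonal for different $j$. For a dual Golay code $C$ put
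$$X_*:=\{x_*\}\cup\Big\{\frac{x_*}3+r_{j,i}\Big\}\cup
\Big\{\frac{x_*}9-\frac13\sum_jr_{j,w_j}\ \Big|\ w\in C\Big\}.$$
\end{definition}

This set has $1+33+243$ points and squared distances $4$ and $6$. It is the set of [GKM].

\begin{proposition}
The symmetry group of $X_*$ is $3^5:(2\times M_{11})$.
\end{proposition}

\begin{proof}
Points in the three parts have respectively $33$, $193$ and $154$ points at distance $2$, so each part is preserved. The group is therefore the stabilizer of $C$ in $S_3\wr S_{11}$, which is $C:\operatorname{Aut}(C)$.
\end{proof}

The next proposition reduces the uniqueness problem to finding a sphere.

\begin{proposition}\label{sphere}
Let $X\subset\R^{23}$ have $277$ points and squared distances $4$ and $6$. If $276$ of its points lie on a sphere of squared radius $5/2$, then $X$ is congruent to $X_*$.
\end{proposition}

\begin{proof}
Take the centre as origin and write $X=Y\cup\{x\}$. Distinct vectors of $Y$ have product $\pm1/2$. Hence the $276$ matrices $yy^{T}$ form an orthogonal basis of the symmetric matrices for the form $\tr(AB)-\tr A\tr B/25$, each having norm $6$. Expanding $I$ and $\xi\xi^T$ in this basis gives the well known design identities (cf.\ [DGS])
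\begin{equation}\label{design}
\sum_{y\in Y}(\xi\cdot y)^2=30|\xi|^2,\qquad
\sum_{y\in Y}(\xi\cdot y)^4=9|\xi|^4\qquad(\xi\in\R^{23}).
\end{equation}

Put $b=|x|^2-5/2$. Then $x\cdot y=(b\pm1)/2$ for all $y\in Y$. Let $m$ be the number of $y$ with the plus sign. The first identity gives
$$69b^2+(m-168)b-6=0.$$
Summing $\big((x\cdot y)^2-(b+1)^2/4\big)\big((x\cdot y)^2-(b-1)^2/4\big)=0$ over $Y$, we also get
$$(b-2)(23b^3+26b^2-32b-24)=0.$$
The cubic factor has no rational root, so it has no root of degree at most $2$ over $\mathbf Q$. Thus $b=2$, $|x|^2=9/2$ and $m=33$.

Let $Y_0$ consist of the $33$ points with $x\cdot y=3/2$. Differentiating \eqref{design} gives $\sum_y\big((x\cdot y)^3-(x\cdot y)/4\big)y=33x$, that is, $\sum_{y\in Y_0}y=11x$. So the vectors $y-x/3\in x^\perp$ ($y\in Y_0$) have norm $2$, mutual products $0$ or $-1$, and sum zero. Their diagram is then a union of cycles. If there are $c$ cycles, the rank is $33-c\le22$. Hence there are eleven triangles $\{r_{j,i}\}_{i\in\F_3}$, and they span $x^\perp$.

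For $y\in Y\setminus Y_0$ the products $y\cdot r_{j,i}$ are $1/3$ or $-2/3$. So for each $j$ exactly one of them, say the one with $i=w_j$, is $-2/3$. It follows that $y=x/9-\frac13\sum_jr_{j,w_j}$. The $243$ words $w$ have mutual distances $6$ or $9$. By Lemma \ref{code} they form a coset of a dual Golay code, which becomes the code itself after relabelling within the triangles.
\end{proof}

\section{Coxeter--Dynkin diagrams of an extremal set}

From now on $X$ is any two-distance set of $277$ points in $\R^{23}$. In this section we attach diagrams to $X$ and determine those with few edges (Theorem \ref{diagram}). We start from the following results [LY, Lemma 2.1, Section 2.2, Proposition 5.1, Corollaries 5.2 and 5.3].

\begin{theorem}[Lee and Yu]\label{LY}
After a similarity, $0\in X$, the squared distances are $4$ and $6$, and the following hold.
\begin{enumerate}
\item $X$ lies on no sphere and generates an even lattice $L$ of rank $23$. The quotient $E$ of $L/2L$ by the radical of the inner product has dimension $22$.
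\item Let $U\subset\F_2^X$ be the space of restrictions of affine functions $L\to\F_2$, and let $W=U^\perp$. The standard form on $W$ has rank $230$, and $U=\F_2\mathbf 1\oplus(U\cap W)$.
\item $W$ is the reduction modulo $2$ of the group of $c\in\Z^X$ with $\sum c_x=0$ and $\sum c_xx=0$. Any two such vectors $c,c'$ satisfy
$$3\sum_xc_xc'_x=\frac12\sum_{x,y}c_xc'_y(x\cdot y)^2+
\frac14\Big(\sum_xc_x|x|^2\Big)\Big(\sum_yc'_y|y|^2\Big).$$
\end{enumerate}
\end{theorem}

Put $e:=\sum_{x\in X}x\in L$. Modulo $2$, this vector behaves like an additional point.

\begin{proposition}\label{moment}
For $1\le i\le4$ let $f_i(x)=a_i\cdot x+\alpha_i$ be a function $L\to\F_2$, where $a_i\in L$ and $\alpha_i\in\F_2$. If $a_1\cdot a_2$ and $a_3\cdot a_4$ are even, then in $\F_2$
$$\sum_{x\in X}(f_1f_2f_3f_4)(x)+(f_1f_2f_3f_4)(e)
=(a_1\cdot a_3)(a_2\cdot a_4)+(a_1\cdot a_4)(a_2\cdot a_3).$$
In particular $\sum_{x\in X}(fg)(x)=(fg)(e)$ for any two functions $f,g$ of this form.
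\end{proposition}

\begin{proof}
The formula
$$\Phi(a\wedge b,\,a'\wedge b')=(a\cdot a')(b\cdot b')+(a\cdot b')(b\cdot a')+(a\cdot b)(a'\cdot b')$$
defines an alternating form on $\bigwedge^2E$. This space has dimension $231$, so $\Phi$ has rank at most $230$.

For $c$ as in Theorem \ref{LY}(3), the symmetric tensor $\sum c_x\,x\otimes x$ has even diagonal in a basis of $L$. It is therefore a sum of tensors $a\otimes b+b\otimes a$. Let $\tau(c)\in\bigwedge^2E$ be the corresponding sum of the $a\wedge b$. This defines a linear map $\tau$ on $W$, and (3) reduces to $c\cdot c'=\Phi(\tau c,\tau c')$. By (2), $\tau$ is onto modulo the radical of $\Phi$.

Choose $c_{12}\in W$ with $\tau c_{12}=a_1\wedge a_2$ modulo this radical. As $a_1\cdot a_2$ is even, every $c\in W$ satisfies
$$c\cdot(f_1f_2)=\sum_xc_x(a_1\cdot x)(a_2\cdot x)=\Phi(\tau c,a_1\wedge a_2)=c\cdot c_{12}.$$
Hence $f_1f_2\in c_{12}+\epsilon\mathbf 1+(U\cap W)$, where $\epsilon=\mathbf 1\cdot(f_1f_2)=f_1\cdot f_2$.

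Since $|X|$ is odd, each affine function $f$ has $\mathbf 1\cdot f=f(e)$, and so lies in $f(e)\mathbf 1+(U\cap W)$. The space $U\cap W$ is orthogonal to $U+W$. Thus $\epsilon=f_1(e)f_2(e)$. Decompose $f_3f_4$ in the same way and take the product with $f_1f_2$. This gives the formula. The last assertion is the case $f_2=f_4=1$.
\end{proof}

Let $V=\R^{23}\oplus\R^2$ carry the form $\big((\xi,\alpha,\beta),(\xi',\alpha',\beta')\big)=\xi\cdot\xi'-\alpha\beta'-\alpha'\beta$ of signature $(24,1)$. We call $v^2=(v,v)$ the norm of $v$. For $x\in X$ put
$$u_x:=(\sqrt2\,x,\ 1,\ |x|^2-5/2),\qquad\text{so that}\qquad(u_x,u_y)=5-|x-y|^2.$$
These vectors have norm $5$ and mutual products $\pm1$. They span $V$, because $X$ lies on no sphere or hyperplane. They generate a discrete subgroup of $V$, and hence so do finitely many rational combinations of them.

For $x,y\in L$ put $[x,y]=(-1)^{|x-y|^2/2}$. This equals $(u_x,u_y)$ for distinct $x,y\in X$. We have
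\begin{equation}\label{twograph}
[x,y][y,z][z,x]=(-1)^{(y-x)\cdot(z-x)}.
\end{equation}
We call the triple $x,y,z$ \emph{odd} if this sign is $-1$, and \emph{even} otherwise. An odd triple $T=\{x_1,x_2,x_3\}\subset X$ is \emph{admissible} if some triple $x_i,x_j,e$ with $i\ne j$ is even.

Let $T$ be admissible. Let $\Gamma=\Gamma(T)$ be the set of $z\in X$ for which all three triples $x_i,x_j,z$ are odd. Choose $v_x=\pm u_x$ for $x\in T\cup\Gamma$ so that the three vectors of $T$ have mutual products $-1$, and have product $+1$ with $v_z$ for every $z\in\Gamma$. Put
$$s=\sum_{x\in T}v_x,\qquad r_z=\frac1{\sqrt2}\Big(v_z-\frac s3\Big)\quad(z\in\Gamma).$$
Then $s^2=9$. The $r_z$ are roots, that is, vectors of norm $2$, with mutual products $0$ or $-1$. They lie in the orthogonal complement of the vectors of $T$, which has signature $(21,1)$.

We regard $\Gamma$ as the Coxeter--Dynkin diagram of these roots. Thus $z,z'$ are adjacent exactly when $x_1,z,z'$ is odd. Let $A$ be the adjacency matrix, and put
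$$n=|\Gamma|,\qquad \ex(\Gamma)=\sum_{z\in\Gamma}(\deg z-2)=-\Big(\sum_{z\in\Gamma}r_z\Big)^2.$$

\begin{lemma}\label{idem}
The number $n$ is even. Over $\F_2$, the matrix $A$ has rank $20$ and satisfies $A^2=A$.
\end{lemma}

\begin{proof}
Put $a=x_2-x_1$ and $b=x_3-x_1$. Since $a\cdot b$ is odd, $E'=\langle a,b\rangle^\perp\subset E$ is non-degenerate of dimension $20$. The indicator function of $\Gamma$ is $fg$, where $f(z)=a\cdot(z-x_1)$ and $g(z)=b\cdot(z-x_1)$. By admissibility $(fg)(e)=0$. So $n$ is even, by Proposition \ref{moment}.

For $z\in\Gamma$, the class $\tilde z$ of $z-x_1+a+b$ lies in $E'$, and $A_{zz'}=\tilde z\cdot\tilde z'$. For $c,d\in E'$, Proposition \ref{moment} with $(a_1,a_2,a_3,a_4)=(a,c,b,d)$ gives
$$\sum_{z\in\Gamma}(c\cdot\tilde z)(d\cdot\tilde z)=c\cdot d.$$
So the $\tilde z$ span $E'$, and both assertions on $A$ follow.
\end{proof}

In other words, all degrees are even, and two distinct vertices have an odd number of common neighbours exactly when they are adjacent. Also $I+A$ has rank $n-20$ over $\F_2$, so $n\ge22$. The main result of this section is the following.

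\begin{theorem}\label{diagram}
Let $T$ be admissible. Then either $\Gamma(T)$ is of type $\tilde A_2^{\oplus10}$, that is, a disjoint union of ten triangles, or $\ex(\Gamma(T))\ge16$.
\end{theorem}

It follows from the next two lemmas. We write $K_m$ for the complete graph.

\begin{lemma}\label{graphs}
If $\ex(\Gamma)<16$, then $\Gamma$ is $10K_3$ or $8K_3+K_5+K_1$.
\end{lemma}

\begin{proof}
Every edge lies in a triangle. So a component other than $K_1$ and $K_3$ has an eigenvalue greater than $2$, and its roots span a vector of negative norm. There is at most one such component. Let $\iota$ be the number of isolated vertices.

If there is no such component, there are ten triangles. One edge from each gives roots spanning a positive definite space of dimension $20$. The isolated roots are mutually orthogonal in the complementary plane of signature $(1,1)$. So $\iota\le1$, and $\iota=0$ as $n$ is even.

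Now let $H$ be such a component, with $h$ vertices. Let $R$ be the even lattice generated by its roots, and let $Q$ be the radical of $R/2R$. The lattice generated by all the roots has rank at most $22$, and its form has rank $20$ modulo $2$. Both $R$ and the isolated roots split off from it orthogonally. Hence
\begin{equation}\label{defect}
\dim Q+\iota\le2.
\end{equation}
The space $Q$ carries the bilinear form $(\xi,\xi')/2$ modulo $2$. For $z\in H$ let $\kappa_z$ be the sum of $r_z$ and the roots adjacent to it. As $A(I+A)=0$ over $\F_2$, the class of $\kappa_z$ lies in $Q$.

\emph{Case 1: $H$ has a vertex $y$ of degree $2$.} Its neighbours $a,b$ are adjacent, and every other vertex is adjacent to both or neither of them. Let $N$ be the set of their common neighbours other than $y$. Then $|N|$ is even and non-zero. Each $z\in N$ has an even number of neighbours in $N$, since these and $b$ are its common neighbours with $a$. Therefore
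$$\kappa_y^2=0,\qquad(\kappa_y,\kappa_z)\equiv2\pmod4\quad(z\in N).$$
By \eqref{defect}, $\kappa_y$ and $\kappa_z$ form a basis of $Q$, the form on $Q$ is non-degenerate, and $\iota=0$.

No two vertices $z,z'\in N$ have the same neighbours. Otherwise $\eta=r_z-r_{z'}$ would give an element of $Q$ with $(\eta,\kappa_y)=0$ and $(\eta,\kappa_z)=2$. Then $(\eta+\kappa_y)/2$ would lie in $R$, although it has norm $1$. In particular, at most one vertex of $N$ has degree $2$. Also $|N|\ne2$, because $\sum_{z\in N}r_z=\kappa_a-\kappa_y$ has even product with every root. So $a$ and $b$ have degree $|N|+2\ge6$, and
$$\ex(\Gamma)\ge2|N|+2(|N|-1)\ge14.$$

As $\ex(\Gamma)$ is even, equality holds. Then $|N|=4$, one vertex of $N$ has degree $2$, three have degree $4$, and all vertices outside $N\cup\{a,b\}$ have degree $2$. We have just seen that a vertex of degree $2$ in $H$ has neighbours of degree at least $6$. So $H=N\cup\{a,b,y\}$, and $N$ is $K_3+K_1$. On this graph $I+A$ has rank $3$ over $\F_2$, so $A$ has rank $4$. Thus $n=7+8\cdot3$ is odd, a contradiction.

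\emph{Case 2: all degrees in $H$ are at least $4$.} By \eqref{defect}, $\ex(H)=\ex(\Gamma)+2\iota\le18$. So $h\le9$, and some vertex $z$ has degree $4$.

Suppose that the neighbours of $z$ are mutually adjacent and that $H\ne K_5$. Each further vertex is adjacent to an even number of these neighbours. So two of them have degree at least $6$, and $h\ge7$. If $h\ge8$, then $\ex(H)\ge2h+4\ge20$. If $h=7$, each further vertex is adjacent to all four, and $\ex(H)\ge22$. Both are impossible.

Suppose that two neighbours of $z$ are not adjacent. Let $\alpha$ be the rank of $I+A$ on $H$ over $\F_2$. Then $A$ has rank $h-\alpha$ on $H$, and this is even. If $\alpha\le3$, then $I+A$ is the Gram matrix of vectors of odd weight in $\F_2^3$. The vector of $z$ must be $(1,1,1)$, so $z$ is adjacent to all other vertices. This gives $h=5$ and $H=K_5$, a contradiction. Thus $\alpha\ge4$, and $\alpha\ge5$ if $h=9$.

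By \eqref{defect}, $R$ has rank at most $h-\alpha+2$. So $2$ is a real eigenvalue of $H$ with multiplicity at least $\alpha-2$. The largest eigenvalue is at least $4$, and the eigenvalues have sum zero. The sum of their squares is therefore at least $16+8+8^2/5>34$ if $h\le8$, and at least $16+12+10^2/5>36$ if $h=9$. But this sum is $2h+\ex(H)\le2h+18$, a contradiction.

Hence $H=K_5$, and there are eight triangles. Since $n=29+\iota$ is even and $\iota\le2$, we get $\iota=1$.
\end{proof}

We introduce some notation, to be used again in Section 5. Put $Z=X\setminus(T\cup\Gamma)$. For $z\in Z$ choose $v_z=\pm u_z$ with $(v_z,s)=1$. Let $\Delta_0=T$, and let $\Delta_1,\Delta_2,\dots$ be the components of $\Gamma$ that are triangles. Label the three points of each $\Delta_j$ by $\F_3$. Vectors from different $\Delta_j$ have product $1$. The differences of the vectors of $\Delta_j$ span a positive definite plane $V_j$. These planes are orthogonal to each other and to $s$.

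If $v_z$ has products $1,1,-1$ with the vectors of $\Delta_j$, let $w_j(z)\in\F_3$ be the label at which $-1$ occurs. Then the projection of $v_z$ to $V_j$ has norm $4/9$, and the projections for different labels are at squared distance $4/3$. If the three products are equal, the projection is zero.

\begin{lemma}\label{K5}
The diagram $8K_3+K_5+K_1$ does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. Then $|Z|=244$. The sum of the roots of a triangle has norm $0$ and is orthogonal to a vector of negative norm, so it is zero. Thus the vectors of each of $\Delta_0,\dots,\Delta_8$ have sum $s$, and each $z\in Z$ has a word $w(z)\in\F_3^9$.

Let $y_1,\dots,y_5$ be the vertices of $K_5$, and $y_0$ the isolated vertex. For $z\in Z$ write $(v_z,v_{y_i})=1-2t_i$ with $t_i\in\{0,1\}$. Call $t=(t_1,\dots,t_5)$ the pattern of $z$, and put $l=t_1+\dots+t_5$. The space $V$ is the orthogonal sum of $\R s$, the nine planes $V_j$, the span of the roots of $K_5$, and $\R r_{y_0}$. The vectors $\sqrt2\,r_{y_i}$ ($1\le i\le5$) have Gram matrix $6I-2J$, with inverse $(I-J/2)/6$, where $J$ is the all-one matrix. Hence
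$$5=v_z^2=\frac19+9\cdot\frac49+\Big(\frac79-\frac{(l-2)^2}3\Big)+\Big(\frac19+\frac{t_0}3\Big).$$
So $t_0=(l-2)^2$ and $l\in\{1,2,3\}$, which leaves $25$ patterns.

For distinct $z,z'\in Z$ let $\delta$ be the Hamming distance of their words, and put $d_i=t_i-t_i'$. The same decomposition gives
\begin{equation}\label{K5dist}
\frac34(v_z-v_{z'})^2=\delta+\frac12\sum_{i=1}^5d_i^2-\frac14\Big(\sum_{i=1}^5d_i\Big)^2+\frac34d_0^2\in\{6,9\}.
\end{equation}
Reduce this modulo $3$. The differences of the pairs $(w,t)$ span a totally isotropic subspace for $\sum w_j^2-\sum t_i^2-(\sum t_i)^2$. This form is non-degenerate on $\F_3^9\oplus(\F_3^5/\F_3\mathbf 1)$, so the subspace has dimension at most $6$ there. If it projects onto the second summand, each pattern belongs to at most $9$ points, and $|Z|\le225$. Hence there is a non-zero $c\in\F_3^5$ with $\sum c_i=0$ such that $\sum c_it_i$ has a constant value $\gamma$ on $Z$.

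The differences $y_i-y_1$ ($2\le i\le5$) span a non-degenerate subspace of $E$ of dimension $4$. Their products with points divide $L$ into $16$ classes. Apply Proposition \ref{moment} to a symplectic basis of this subspace. It shows that each class not containing $e$ has an odd number of points of $X$. The class of a point of $Z$ is its pattern up to complement. The ten classes given by patterns of weight $2$ or $3$ contain no point of $T\cup\Gamma$. So at least nine of them meet $Z$, and $c_i+c_j=\pm\gamma$ for at least nine pairs $\{i,j\}$.

If $\gamma=0$, this forces $c=0$. So $\gamma\ne0$, and $c_i+c_j=0$ for at most one pair. Up to sign and order, $c$ is one of $(1,-1,0,0,0)$, $(1,1,1,0,0)$, $(1,1,-1,-1,0)$ and $(1,1,1,1,-1)$. Only the second has this property. Thus we may assume that $t_1+t_2+t_3$ is constant on $Z$, equal to $1$ or $2$.

Now $(t_1,t_2,t_3)$ has three possible values, and so has $t_4-t_5$. Append these two letters to $w(z)$. Since $d_1+d_2+d_3=0$ and $d_0\equiv d_4+d_5\pmod2$, the quantity \eqref{K5dist} is exactly the Hamming distance of the extended words. We obtain $244$ words of length $11$ with distances $6$ and $9$, contrary to Lemma \ref{code}.
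\end{proof}

This proves Theorem \ref{diagram}. We end the section with the numerical form in which it will be applied.

\begin{lemma}\label{numerical}
If $\ex(\Gamma)\ge16$ and $n\le142$, then $\frac12(n-30)^2-2\ex(\Gamma)\le3n-122$.
\end{lemma}

\begin{proof}
For $30\le n\le36$ this follows from $\ex(\Gamma)\ge16$.

An independent set of vertices gives an identity submatrix of $I+A$, so it has at most $n-20$ elements. By the Caro--Wei bound [AS], there is an independent set of size at least $\sum_z1/(1+\deg z)$. For even $d\ge0$ we have $1/(1+d)\ge1/3-(d-2)/15$. Hence $\ex(\Gamma)\ge10(30-n)$, which settles $n=22,24,26,28$.

Finally, $2I-A$ has trace $2n$ and at most $21$ positive eigenvalues. Its square has trace $6n+\ex(\Gamma)$. So $\ex(\Gamma)\ge4n^2/21-6n$. This suffices when $5n^2-882n+24024\le0$, and in particular for $34\le n\le142$.
\end{proof}

\section{Existence of a diagram of type $\tilde A_2^{\oplus10}$}

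In this section we show that the first alternative of Theorem \ref{diagram} occurs.

\begin{theorem}\label{exist}
There is an admissible triple whose diagram is of type $\tilde A_2^{\oplus10}$.
\end{theorem}

Consider the operator $F\xi=\sum_{x\in X}(u_x,\xi)u_x$ on $V$. The form $(F\xi,\xi)$ is positive definite, so $F$ has an orthogonal basis of eigenvectors. One of them, say $t$, has $t^2=-1$ and eigenvalue $-\nu$, where $\nu=\sum_x(u_x,t)^2$. We have $\tr F=1385$ and $\tr F^2=277\cdot301=83377$. Hence $(1385+\nu)^2/24+\nu^2\le83377$, and so
\begin{equation}\label{nu}
\nu<25.
\end{equation}

Given distinct $x,y\in X$, choose $v_x=\pm u_x$ and $v_y=\pm u_y$ with product $-1$, and put $p=v_x+v_y$. Let $P$ be the set of $z\in X$ for which $x,y,z$ is odd. For $z\in P$ choose $v_z=\pm u_z$ having product $-1$ with both $v_x$ and $v_y$. Then
\begin{equation}\label{Fp}
Fp=4p-2\sum_{z\in P}v_z.
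\end{equation}

\begin{lemma}\label{pair}
One can choose $x,y$ so that $x,y,e$ is even, $P\ne\emptyset$ and $|(p,t)|<0.03$.
\end{lemma}

\begin{proof}
We have $\tr(F-60)^2=7177<60^2+2\cdot56^2$, so the eigenvalue $4$ has multiplicity at most one. Any four of the $u_x$ are linearly independent. By \eqref{Fp}, at most one pair has $P=\emptyset$. Discard one point of $X$, taken from that pair if it exists.

For each of the other $276$ points, choose a sign $\epsilon_x$ with $h_x=(\epsilon_xu_x,t)\ge0$, and give $x$ the colour $\epsilon_x[x,e]$. It is enough to find $x,y$ of the same colour with $(\epsilon_xu_x,\epsilon_yu_y)=1$ and $|h_x-h_y|<0.03$. Indeed, $x,y,e$ is then even, and we take $p=\epsilon_xu_x-\epsilon_yu_y$.

Suppose that there is no such pair. Eight vectors $\epsilon_xu_x$ with mutual products $-1$ have a sum of norm $-16$, so their $h_x$ add up to at least $4$. Hence each interval $[0.03\,i,\,0.03(i+1))$, $0\le i\le15$, contains $h_x$ for at most seven points of each colour. It follows that
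$$\nu\ge0.03^2\Big(14\sum_{i=0}^{15}i^2+52\cdot16^2\Big)>27,$$
contrary to \eqref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Fix $x,y$ as in Lemma \ref{pair}, and put $k=|P|$. For each $z\in P$ the triple $\{x,y,z\}$ is admissible. Its diagram $\Gamma_z$ has as vertices the $z'\in P$ with $(v_z,v_{z'})=-1$. Let $n_z$ be their number. We assume that $\ex(\Gamma_z)\ge16$ for all $z\in P$ and derive a contradiction.

The vectors $\rho_z=v_z+p/4$ lie in $V'=\langle v_x,v_y\rangle^\perp$, which has signature $(22,1)$. They have norm $9/2$ and mutual products $1/2$ or $-3/2$. Up to a common sign, the roots of $\Gamma_z$ are the vectors $(\rho_{z'}+\rho_z/3)/\sqrt2$. In particular, the span of the $\rho_z$ contains a vector of negative norm. So the operator $G\xi=\sum_{z\in P}(\rho_z,\xi)\rho_z$ on $V'$ has an orthogonal basis of eigenvectors, with eigenvalues
$$\lambda_0<0\le\lambda_1\le\dots\le\lambda_{22}.$$
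Their mean is $\lambda=9k/46$. Put
$$m=\sum_{z\in P}\rho_z,\qquad q=m^2,\qquad D=\sum_{i=0}^{22}(\lambda_i-\lambda)^2.$$
The products $g=(\rho_z,\rho_{z'})$ satisfy $g^2+g-3/4=24\delta_{zz'}$. Thus $\tr G^2=24k+3k^2/4-q$. Also $(\rho_z,m)=4+k/2-2n_z$. Hence
\begin{equation}\label{moments}
D=24k-\frac{3k^2}{23}-q\ge\lambda^2,\qquad\sum_{z\in P}n_z=2k+\frac{k^2}4-\frac q2.
\end{equation}

\begin{claim}\label{bounds}
We have $80\le k\le142$, $q\ge-9/4$ and $(Gm,m)\le80q+960$.
\end{claim}

\begin{proof}
Let $t'$ be the projection of $t$ to $V'$, rescaled to norm $-1$. Then $|(\xi,t')|\le|(\xi,t)|$ for $\xi\in V'$. Write $m=m_1+\beta t'$ with $m_1\perp t'$, so that $q=m_1^2-\beta^2$. By \eqref{Fp},
$$|\beta|\le|(m,t)|=\Big(2+\frac k4+\frac\nu2\Big)|(p,t)|\le0.03\Big(14.5+\frac k4\Big).$$
As $k\le275$, we get $q>-7$. The inequality in \eqref{moments} reads $q\le24k-357k^2/2116$, and gives $k\le142$. Therefore $|\beta|\le3/2$ and $q\ge-9/4$. Since $k>0$ and all $n_z\ge22$, the second formula in \eqref{moments} gives $k\ge80$.

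Next, $24k-3k^2/23\le1104$, so $\sqrt D<33.27$. From $(\lambda_{22}-\lambda)^2+\lambda^2\le D$ we get $\lambda_{22}\le\sqrt{2D}<48$. By \eqref{nu} and the triangle inequality,
$$(Gt',t')\le\sum_{z\in P}(v_z+p/4,t)^2\le(5+0.0075\sqrt{142})^2<26.$$

Let $\xi\in V'$ have norm $1$ and be orthogonal to $t'$. Let $\xi_1,\dots,\xi_{21}$ be an orthonormal basis of $\langle\xi,t'\rangle^\perp$ in $V'$. Project the $\xi_i$ orthogonally to the sum of the eigenspaces for $\lambda_1,\dots,\lambda_{22}$. This does not increase $(G\xi_i,\xi_i)$, and it adds a positive semidefinite matrix to their Gram matrix. So $\sum_i(G\xi_i,\xi_i)\ge\lambda_1+\dots+\lambda_{21}$. Computing $\tr G$ in the basis $t',\xi,\xi_1,\dots,\xi_{21}$, we find
$$(G\xi,\xi)\le\lambda_0+\lambda_{22}+(Gt',t')<74.$$
As the form $(G\xi,\xi)$ is positive semidefinite, we conclude that
$$(Gm,m)\le\frac{40}{37}\cdot74\,m_1^2+\frac{40}3\cdot26\,\beta^2\le80q+960.\qedhere$$
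\end{proof}

We now compute one sum in two ways. For $z\in P$ put
$$\eta_z:=\Big(12-\frac G2\Big)\rho_z+\frac m4
=\sum_{z'\in\Gamma_z}\Big(\rho_{z'}+\frac{\rho_z}3\Big)+\Big(10-\frac{n_z}3\Big)\rho_z.$$
The two expressions agree because $G\rho_z=4\rho_z+m/2-2\sum_{z'\in\Gamma_z}\rho_{z'}$. The first gives
$$4\sum_{z\in P}\eta_z^2=\sum_i\lambda_i(\lambda_i-24)^2-(Gm,m)+\Big(24+\frac k4\Big)q.$$
The second gives $\eta_z^2=-2\ex(\Gamma_z)+(n_z-30)^2/2$. By Lemma \ref{numerical} and \eqref{moments}, therefore,
$$4\sum_{z\in P}\eta_z^2\le3k^2-464k-6q.$$

By Okumura's inequality [Ok], $N$ real numbers with sum $0$ and sum of squares $D$ have sum of cubes at least $-(N-2)D^{3/2}/\sqrt{N(N-1)}$. For $N=23$ the constant is $21/\sqrt{506}<15/16$. Expand $\lambda_i(\lambda_i-24)^2$ about $\lambda$, and use Claim \ref{bounds}. We obtain $\Theta\le0$, where
$$\Theta:=-\frac{15}{16}D^{3/2}+(3\lambda-48)D+23\lambda(\lambda-24)^2+\Big(\frac k4-50\Big)q+464k-3k^2-960.$$

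For fixed $k$, the number $q$ is an affine function of $D$, so $\Theta$ is concave in $D$. The range of $D$ is contained in the interval whose ends are given by $q=-9/4$ and by $D=\lambda^2$. Put $a=k/23$. At the first end, $\frac{15}{16}\sqrt D<31.2$ gives
$$\Theta\ge k(50.625\,a^2-479.4\,a+1155.2)-966.$$
At the second end,
$$\Theta\ge k(76.9\,a^2-751.3\,a+1856)-960.$$
Both quadratic polynomials exceed $20$ for all real $a$. As $k\ge80$, we get $\Theta>0$, a contradiction. So $\ex(\Gamma_z)<16$ for some $z\in P$, and Theorem \ref{diagram} completes the proof.
\end{proof}

\section{Uniqueness of the set of 277 points}

We can now prove our main result.

\begin{theorem}\label{main}
Every two-distance set of $277$ points in $\R^{23}$ is similar to the set $X_*$ of Definition \ref{def}.
\end{theorem}

\begin{proof}
It suffices to find a non-zero vector of norm $0$ in $V$ that is orthogonal to $276$ of the $u_x$. Indeed, such a vector is not proportional to $(0,0,1)$, so it is proportional to $(\sqrt2\,c,1,|c|^2)$ for some $c\in\R^{23}$. The product of the latter with $u_x$ is $5/2-|x-c|^2$, and Proposition \ref{sphere} applies.

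Let $T$ be as in Theorem \ref{exist}. We use the notation introduced before Lemma \ref{K5}. Thus $X$ consists of eleven triples $\Delta_0,\dots,\Delta_{10}$ and a set $Z$ of $244$ points. We have an orthogonal decomposition
$$V=\R s\oplus V_0\oplus\dots\oplus V_{10}\oplus\Pi,$$
where $\Pi$ has signature $(1,1)$. Let $\pi_z\in\Pi$ be the component of $v_z$. Put $\sigma_j=\sum_{x\in\Delta_j}v_x-s$. Each $\sigma_j$ is orthogonal to the $33$ vectors of the triples. So the $\sigma_j$ lie on one isotropic line of $\Pi$.

Let $x_{j,i}$ ($i\in\F_3$) be the points of $\Delta_j$, and write $v_{x_{j,i}}=\epsilon_{j,i}u_{x_{j,i}}$. Let $\omega\in\F_4$ have order $3$. Define $b_{j,i}:L\to\F_2$ and $\zeta_j:L\to\F_4$ by
$$(-1)^{b_{j,i}(y)}=\epsilon_{j,i}[x_{j,i},y],\qquad\zeta_j=\sum_{i\in\F_3}b_{j,i}\,\omega^i.$$
So $\zeta_j(y)=0$ if the three signs agree, and $\zeta_j(y)=\omega^i$ if the $i$-th sign differs from the other two. In particular $\zeta_j(x_{j,i})=\omega^i$, and $\zeta_j$ vanishes on the other triples.

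The sum of any two functions $b_{j,i}$ is affine, with linear part given by the difference of the two points. The differences within $\Delta_j$ span a non-degenerate plane of $E$. These eleven planes are mutually orthogonal, and so they span $E$.

For $v\in\F_3^{11}$ put $\zeta^v=\prod_{v_j\ne0}\zeta_j^{v_j}$, with exponents in $\{1,2\}$.

\begin{claim}\label{zeta}
\begin{enumerate}
\item If $v$ has weight $1$, $2$, $3$ or $4$, then $\sum_{z\in Z}\zeta^v(z)=\zeta^v(e)$.
\item $\zeta_j(e)=0$ if and only if $\zeta_j$ has an odd number of zeros in $Z$.
\item $(v_z,\sigma_j)\in\{0,-4\}$ for $z\in Z$. In the first case $\zeta_j(z)=\omega^{w_j(z)}$, and in the second $\zeta_j(z)=0$.
\item Let $z,z'\in Z$ be distinct points at which no $\zeta_j$ vanishes, and let $\delta$ be the distance between $w(z)$ and $w(z')$. Then $\pi_z^2=0$ and $\delta-\frac32(\pi_z,\pi_{z'})\in\{6,9\}$. If $\delta\in\{6,9\}$, then $(\pi_z,\pi_{z'})=0$.
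\end{enumerate}
\end{claim}

\begin{proof}
Both $\zeta_j$ and $\zeta_j^2$ are $\F_4$-combinations of $b_{j,0}+b_{j,1}$ and $b_{j,0}+b_{j,2}$. So Proposition \ref{moment} gives $\sum_{x\in X}\zeta^v(x)=\zeta^v(e)$. The eleven triples contribute zero, which proves (1).

The indicator function of $\zeta_j=0$ is a product of two functions as in Proposition \ref{moment}. It equals $1$ at $30$ points outside $Z$. This proves (2).

The function $\sum_i(b_{j,i}+b_{0,i})$ has the form $a\cdot y+\alpha$. It vanishes on the eleven triples, whose differences span $E$, so it vanishes identically. Hence $v_z$ has an odd number of negative products with $\Delta_j$, as it has with $\Delta_0$. This proves (3).

In (4), the decomposition of $V$ gives $\pi_z^2=5-1/9-44/9=0$ and
$$(v_z-v_{z'})^2=\frac43\delta-2(\pi_z,\pi_{z'})\in\{8,12\}.$$
The linear parts of the $\zeta_j$ identify $E$ with $\F_4^{11}$. The form on $E$ becomes the sum of the non-zero alternating forms on the eleven copies of $\F_4$. So modulo $2$, the product $(z-x_{0,0})\cdot(z'-x_{0,0})$ is $\delta$ plus the number of non-zero letters among $w_0(z),w_0(z')$. By \eqref{twograph}, this means that $(v_z,v_{z'})=(-1)^\delta$. For $\delta\in\{6,9\}$ we get $(v_z-v_{z'})^2=4\delta/3$, and the last assertion follows.
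\end{proof}

We distinguish two cases. All Fourier transforms below take values in $\F_4$. The inversion formula is valid, since the groups concerned have odd order.

\begin{claim}\label{caseA}
If $\sigma_j\ne0$ for some $j$, then $\sigma_j$ is orthogonal to $276$ of the $u_x$.
\end{claim}

\begin{proof}
Let $S$ be the set of indices $i$ with $\sigma_i\ne0$. These $\sigma_i$ are proportional, and none is orthogonal to all the $v_z$. By Claim \ref{zeta}(3), they are all equal to $\sigma_j$. Write $Z=Z_0\cup Z_1$, according as $(v_z,\sigma_j)$ is $0$ or $-4$. We must show that $|Z_1|=1$.

For $z\in Z_0$ we have $\pi_z\in\R\sigma_j$, so the words of $Z_0$ have mutual distances $6$ or $9$. For $z\in Z_1$, both the norm of $\pi_z$ and its non-zero product with $\sigma_j$ are independent of $z$. Hence so is $\pi_z$. Thus the shorter words $(w_i(z))_{i\notin S}$ of $Z_1$ also have mutual distances $6$ or $9$. By Lemma \ref{code}, $|Z_1|\le81$, and the words of $Z_0$ lie in a coset $C_1$ of a dual Golay code $C$. Let $M$ be their complement in $C_1$. Then $|M|=|Z_1|-1\le80$.

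Let $B$ be the set of $v\in\F_3^{11}$ of weight at most $4$ with $v_j\ne0$. For $v\in B$, the function $\zeta^v$ vanishes on $Z_1$, and $v\notin C^\perp$. So Claim \ref{zeta}(1) gives
\begin{equation}\label{M}
\sum_{w\in M}\omega^{v\cdot w}=\zeta^v(e)\qquad(v\in B).
\end{equation}
Every non-zero class modulo $C^\perp$ meets $B$. Indeed, it contains a vector $\ell$ of weight $1$ or $2$. If $\ell_j=0$, extend $\ell$ to a vector of weight $3$ with non-zero $j$-th coordinate. Since $C^\perp$ is perfect, this extends further to a word $c\in C^\perp$ of weight $5$. Then $\ell-c\in B$.

If $|Z_1|$ is odd, then $\zeta_j(e)=0$. By \eqref{M}, the indicator function of $M$ is constant on $C_1$. So $M=\emptyset$, as required.

If $|Z_1|$ is even, no $\zeta_i(e)$ vanishes, and we write $\zeta_i(e)=\omega^{w_i(e)}$. A word $c\in C^\perp$ of weight at most $6$ is a difference of two elements of $B$. By \eqref{M}, $c\cdot w(e)$ is then the constant value of $c\cdot w$ on $C_1$. Such words generate $C^\perp$, so $w(e)\in C_1$. Now \eqref{M} shows that $M=\{w(e)\}$, and $|Z_1|=2$. Claim \ref{zeta}(1) in weight $1$ gives $\sum_{z\in Z_1}\zeta_i(z)=0$ for all $i$. So the two points of $Z_1$ have the same word, a contradiction.
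\end{proof}

\begin{claim}\label{caseB}
If all $\sigma_j$ vanish, then one of the two isotropic lines of $\Pi$ is orthogonal to $276$ of the $u_x$.
\end{claim}

\begin{proof}
Here $\Pi$ is orthogonal to the vectors of the triples. It is enough to find $243$ points $z\in Z$ whose $\pi_z$ lie on one isotropic line. By Claim \ref{zeta}, no $\zeta_j$ vanishes on $Z$ or at $e$. So each $z\in Z$ has a word $w(z)\in\F_3^{11}$, and we define $w(e)$ as above. Let $C$ be the span of the differences $w(z)-w(z')$, and let $C_1$ be the coset of $C$ containing the $w(z)$.

By Claim \ref{zeta}(4), the quadratic form $\frac34\pi^2$ is integral on the lattice $\Pi_0$ generated by the $\pi_z$, which has rank at most $2$. Moreover, the differences of the pairs $(w(z),\pi_z)$ span a totally isotropic subspace of $\F_3^{11}\oplus\Pi_0/3\Pi_0$ for the form $\sum w_j^2+\frac34\pi^2$. Dividing by the radical, which lies in the second summand, we see that $\dim C\le6$.

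For $v$ of weight $1$ to $4$, we have
\begin{equation}\label{OA}
\sum_{z\in Z}\omega^{v\cdot w(z)}=\omega^{v\cdot w(e)}.
\end{equation}
The left side vanishes for $v\in C^\perp$, as $|Z|$ is even. So $C^\perp$ has minimum weight at least $5$, and $\dim C\ge5$ by the sphere-packing bound. The rows of a systematic generator matrix of $C^\perp$ have weight at most $7$. Each is therefore a difference of two vectors to which \eqref{OA} applies. As before, it follows that $w(e)\in C_1$.

Consider the list of $245$ words consisting of $w(e)$ and the $w(z)$. Let $\chi:C_1\to\F_2$ be the multiplicity in this list, modulo $2$. We show that $\chi$ is the indicator function of a coset of a dual Golay code.

The Fourier coefficient of $\chi$ at the trivial character is $1$. By \eqref{OA}, the coefficient at a non-zero class $v+C^\perp$ vanishes unless $C^\perp+\F_3v$ has minimum weight at least $5$. If $\dim C=5$, then $C^\perp$ is perfect, so $\chi=1$ and we are done.

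Suppose that $\dim C=6$. For each class $v\ne0$ with non-zero coefficient, $C\cap v^\perp$ is a dual Golay code. The form $\sum w_j^2$ is non-zero on $C$, so it vanishes on at most two hyperplanes of $C$. Hence
$$\chi(w)=1+\sum_{i=1}^r\operatorname{Tr}_{\F_4/\F_2}\big(\alpha_i\,\omega^{v^{(i)}\cdot w}\big),\qquad\alpha_i\ne0,\quad r\le2,$$
where the $v^{(i)}$ are independent on $C$. Each trace vanishes for exactly one value of $v^{(i)}\cdot w$. So the support of $\chi$ has $729$, $243$ or $405$ elements for $r=0$, $1$ or $2$. As the list has only $245$ entries, $r=1$. This proves the assertion about $\chi$.

Thus the list consists of a coset $C_2$ of a dual Golay code, together with two further copies of some word $w'$. By Claim \ref{zeta}(4), points of $Z$ with distinct words in $C_2$ have mutually orthogonal $\pi_z$. These vectors therefore lie on one isotropic line.

If $w(e)=w'$, we obtain $243$ such points. Otherwise we obtain $242$, and the remaining two points $z,z'$ have the same word. Then $(\pi_z,\pi_{z'})\ne0$, so $\pi_z$ and $\pi_{z'}$ lie on different isotropic lines. One of them supplies the missing point.
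\end{proof}

In either case we have found the required isotropic vector. This finishes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
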